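# Sharp stability of the extinction time of Ricci flow under PIC1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bamler and Maximo proved that a PIC2 metric with scalar curvature at least $n(n-1)$ and almost maximal extinction time is $C^0$-close to a round metric. Their modulus is not explicit and depends on the topology. For $n\ge4$ we weaken PIC2 to PIC1 and prove the bound $C(n)\tau^{2/(n+2)}$, where $\tau$ is the deficit in the extinction time. The exponent is optimal, and PIC1 cannot be weakened to PIC. In dimension three we obtain the same sharp bound under a sectional curvature lower bound, and a nearly sharp distance estimate under $\mathrm{Ric}\ge0$ alone. This gives quantitative stability of the Marques–Neves width inequality.

## 1. Introduction

Let $g(t)$, $t\in[0,T)$, be the maximal Ricci flow on a closed connected manifold $M^n$, $n\ge3$, whose initial metric $g_0$ has scalar curvature $R\ge n(n-1)$. The maximum principle gives
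$$T\le T_n:=\frac1{2(n-1)}.$$
Call a metric *round* if it has constant curvature one, and put
$$\eta(g)=\inf\{\eta>0:\ (1-\eta)\hat g\le g\le(1+\eta)\hat g\ \text{ for some round }\hat g\text{ on }M\}.$$

A metric is *weakly PIC$k$* if $M\times\mathbb R^k$ has nonnegative isotropic curvature. It is *PIC$k$* if its curvature lies in the interior of the corresponding cone. For $n\ge4$ we have PIC2 $\Rightarrow$ PIC1 $\Rightarrow$ PIC. The condition PIC2 implies $\sec>0$, whereas PIC1 gives no lower bound on sectional curvature. For $n=3$, PIC2 means $\sec>0$ and PIC1 means $\mathrm{Ric}>0$.

### Previous results

Bamler and Maximo [BM, Theorem 1.1] proved that for each $M$ and $\eta>0$ there is $\tau(M,\eta)>0$ with this property: if $g_0$ is PIC2 and $T>T_n-\tau$, then $\eta(g_0)\le\eta$. Their proof gives no rate. It uses PIC2 through the Hamilton–Brendle Harnack inequality and through Alexandrov geometry. I know of no later improvement of this theorem.

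For $\sec>0$ they deduced stability of the width inequality of Marques–Neves [MN] and of the area inequality of Bray–Brendle–Eichmair–Neves [BBEN]. Under $\mathrm{Ric}\ge0$, Stufflebeam and Sweeney [SS] proved qualitative Gromov–Hausdorff stability of the width for rotationally symmetric metrics.

### New results

We use the following hypothesis.

> $(H_\tau)$: $g_0$ is weakly PIC1, the universal cover of $M$ is diffeomorphic to $S^n$, $R_{g_0}\ge n(n-1)$, and $T>T_n-\tau$.

The topological condition is automatic when $g_0$ is PIC1 [H1, B1].

**Theorem A.** *For $n\ge4$ there are $\tau_0,C>0$, depending only on $n$, such that $(H_\tau)$ with $\tau\le\tau_0$ implies*
$$\eta(g_0)\le C\,\tau^{2/(n+2)}.$$
*The same holds for $n=3$ if also $\sec_{g_0}\ge-K$, with $\tau_0$ and $C$ depending only on $K$.*

This contains the Bamler–Maximo theorem in every dimension. It weakens the curvature hypothesis, removes the dependence on topology, and gives a rate.

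**Theorem B.** *Let $n=3$. There are absolute constants $\tau_0,C>0$ such that, under $(H_\tau)$ with $\tau\le\tau_0$, some round metric $\bar g$ on $M$ satisfies*
$$\sup_{M\times M}|d_{g_0}-d_{\bar g}|\le C\sqrt{\tau\log(1/\tau)},\qquad \Big|\frac{\operatorname{vol}g_0}{\operatorname{vol}\bar g}-1\Big|\le C\sqrt\tau,\qquad g_0\ge(1-C\tau^{2/5})\bar g .$$

**Theorem C.** *There are families of metrics $g_r$, $r\downarrow0$, with $R\ge n(n-1)$ and the following properties.*

* *(a) On $S^n$, $n\ge3$: the curvature operator is positive, $T\ge T_n-Cr^{n+2}$, and $\eta(g_r)\ge cr^2$.*
* *(b) On $S^n$, $n\ge4$: the metrics are PIC, $T\to T_n$, and $\eta(g_r)\ge c$.*
* *(c) On $\mathbb{RP}^3$: $\sec>0$, $T\ge T_3-Cr^2$, and $\sup|d_{g_r}-d_{\bar g}|\ge cr$ for every round $\bar g$.*

So the rate in Theorem A is optimal, Theorem A fails for PIC, and the distance estimate in Theorem B is optimal up to the logarithm.

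Let $W(g)$ be the Simon–Smith width of $(S^3,g)$. Let $\mathcal A(g)$ be the least area of an embedded projective plane in $(\mathbb{RP}^3,g)$.

**Corollary D.** *Let $\mathrm{Ric}_{g_0}\ge0$ and $R_{g_0}\ge6$. Suppose that $W(g_0)>4\pi-\varepsilon$ on $S^3$, or that $\mathcal A(g_0)>2\pi-\varepsilon$ on $\mathbb{RP}^3$, with $\varepsilon$ small. Then the conclusions of Theorem B hold with $\tau=\varepsilon$. If $\sec_{g_0}\ge0$, then also $\eta(g_0)\le C\varepsilon^{2/5}$.*

I do not decide whether two-sided $C^0$-closeness holds for $n=3$ without a sectional lower bound, or whether the logarithm in Theorem B is needed.

There are two main new ingredients. Section 3 replaces the Harnack inequality by an estimate obtained from the Morse inequalities on path space, which needs no volume lower bound. Section 6 replaces Alexandrov geometry by an averaged hinge comparison, and produces an almost isometry whose error is linear in the volume deficit.

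## 2. Preliminaries

Unless stated otherwise, $c,C>0$ depend only on $n$, and $\tau$ is small. We write $\operatorname{avg}$ for a volume average and $\omega_n$ for the volume of the Euclidean unit ball.

For a unit vector $v$, let $\mathcal R_v$ be the Jacobi operator on $v^\perp$. For $K\ge0$ consider the condition
$$(J_K):\qquad \mathrm{Ric}\ge0,\qquad \lambda_{\max}(\mathcal R_v)\le\operatorname{tr}\mathcal R_v+K\quad\text{for all unit }v.$$
The second inequality says that the trace of $\mathcal R_v$ on every $(n-2)$-plane in $v^\perp$ is at least $-K$. For $n=3$ it says $\sec\ge-K$.

Weak PIC1 is preserved by Ricci flow [H1, BS]. It implies that the sum of any two eigenvalues of $\mathcal R_v$ is nonnegative. Hence it implies
$$\mathrm{Ric}\ge0,\qquad|\mathrm{Rm}|\le CR,\qquad\text{and }(J_0)\text{ if }n\ge4.$$

For $n=3$, the eigenvalues $\lambda\ge\mu\ge\nu$ in Hamilton's curvature ODE satisfy $\mu+\nu\ge0$. So $\nu'=\nu^2+\lambda\mu\ge\nu^2$, and the maximum principle gives $\sec\ge-1/t$. Thus in every dimension $g(t)$ satisfies $(J_{1/t})$.

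Set
$$a(t)=1-\frac t{T_n},\quad \rho=\frac{n(n-1)}{a}=\frac n{2(T_n-t)},\quad \tilde g=\frac ga,\quad E=\mathrm{Ric}-\frac\rho ng,\quad \phi=R-\rho\ge0.$$
With $\Delta_L$ the Lichnerowicz Laplacian, the standard evolution equations give
$$(\partial_t-\Delta)\phi=2|E|^2+\tfrac{4\rho}n\phi,\qquad (\partial_t-\Delta_L)E=\tfrac{2\rho}nE,\tag{2.1}$$
$$\partial_t\tilde g=-2E/a,\qquad \partial_t\,d\mathrm{vol}_{\tilde g}=-\phi\,d\mathrm{vol}_{\tilde g}.\tag{2.2}$$

Besides standard comparison geometry and parabolic regularity, we use the following results.

* **[PT, Theorem 0.4].** A closed simply connected $n$-manifold with finite $\pi_2$, $\sec\le1$ and $\mathrm{Ric}\ge\delta>0$ has injectivity radius at least $i_0(n,\delta)>0$.
* **[B2].** A closed Einstein manifold of dimension $n\ge4$ with nonnegative isotropic curvature is locally symmetric.
* **[BCW, Theorem 2].** If a closed manifold is weakly PIC1 and its unit balls have volume at least $v_0$, then its Ricci flow satisfies $|\mathrm{Rm}|\le C(n,v_0)/t$ for $0<t\le c(n,v_0)$.
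* **[Bu, SC].** If $\mathrm{Ric}\ge0$, balls of radius $L$ satisfy the Neumann–Poincaré inequality with constant $CL^2$. If also $\operatorname{diam}M\le D$, then $\operatorname{avg}(f\log f)\le CD^2\operatorname{avg}(|\nabla f|^2/f)$ for all $f>0$ with $\operatorname{avg}f=1$.
* **[CC, Theorem 2.11].** If $\mathrm{Ric}\ge0$ and $e\ge0$, then, with $[y,y']$ a minimizing segment,
$$\iint_{B(x,s)^2}\Big(\int_{[y,y']}e\Big)\,dy\,dy'\le Cs^{n+1}\int_{B(x,2s)}e.\tag{2.3}$$

In Sections 4–6 we lift the flow to the universal cover, so that $M\cong S^n$. The round metrics we construct will be invariant under the deck group $\Gamma$. All estimates therefore descend, with constants independent of $\Gamma$.

## 3. Counting geodesics

Let $(M^n,g)$ be closed with $\mathrm{Ric}\ge0$. For $v\in T_xM$, let $\operatorname{ind}v$ be the Morse index of the geodesic $\exp_x(sv)$, $0\le s\le1$. Let $j(v)=\det d\exp_x(v)$, computed in a parallel frame. Define
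$$V_i(x,r)=\int_{\{|v|<r,\ \operatorname{ind}v=i\}}|j(v)|\,dv,\qquad \theta(x,r)=\frac{V_0(x,r)}{\omega_nr^n}.$$
By Bishop's theorem, $j\,1_{\{\operatorname{ind}=0\}}$ is nonincreasing along rays. Hence $\theta(x,r)$ is nonincreasing in $r$. Unlike the usual volume ratio, $\theta$ equals one on every flat manifold, however collapsed.

**Proposition 3.1.** *Assume $(J_K)$, $Kr^2\le1$, and $r^2\operatorname{avg}_{B(p,4r)}|\mathrm{Rm}|\le\varepsilon$ with $0<\varepsilon\le1$. Then*
$$\theta(p,s)\ge1-C\varepsilon^{1/(n+1)}\qquad\text{for all }0<s\le r.$$

Smallness of scaled curvature averages also appears in the gap theorems of [CL, CLL]. Our proof is in the spirit of Klingenberg's use of Morse theory for the injectivity radius, combined with the Berger–Bott count of geodesics.

**Lemma 3.2.** *If $d(x,p)\le\ell$, then $V_0(p,r+\ell)\ge V_0(x,r)-V_1(x,r+2\ell)$.*

*Proof.* Almost every $y$ is a regular value of both $\exp_x$ and $\exp_p$. Fix such a $y$. Let $\Omega_x(L)$ be the space of $H^1$ paths $c:[0,1]\to M$ from $x$ to $y$ with $\int|c'|^2<L^2$. Let $N_i(x,L)$ be the number of geodesics of index $i$ in it. The Morse inequalities [Mi] give
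$$N_0(x,r)-N_1(x,r)\le\dim H_0(\Omega_x(r))\le N_0(x,r),$$
$$\dim H_1\big(\Omega_x(r+2\ell),\Omega_x(r)\big)\le N_1(x,r+2\ell)-N_1(x,r).$$
By the exact sequence of the pair, the map $H_0(\Omega_x(r))\to H_0(\Omega_x(r+2\ell))$ has rank at least $N_0(x,r)-N_1(x,r+2\ell)$.

Prepending a segment from $p$ to $x$, parametrized on $[0,\ell/(r+\ell)]$, defines a map $\Omega_x(r)\to\Omega_p(r+\ell)$. Prepending the reversed segment similarly defines $\Omega_p(r+\ell)\to\Omega_x(r+2\ell)$. The composite is homotopic to the inclusion: retract the doubled segment, then remove the constant initial piece. Neither step increases energy.

The rank above is therefore at most $\dim H_0(\Omega_p(r+\ell))\le N_0(p,r+\ell)$. Now integrate in $y$. By the area formula, $\int N_i(x,L)\,dy=V_i(x,L)$. ∎

**Lemma 3.3.** *Assume $(J_K)$. Let $L=|v|$, let $\mathcal R(s)$ be the Jacobi operator along the unit speed geodesic in direction $v$, and put $m(v)=L\int_0^L\operatorname{tr}|\mathcal R|\,ds$. Then*
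$$j(v)1_{\{\operatorname{ind}v=0\}}\ge1-m(v),\qquad |j(v)|1_{\{\operatorname{ind}v=1\}}\le e^{KL^2}m(v).$$

*Proof.* Work on $L^2([0,L];\mathbb R^{n-1})$ in a parallel frame. Let $G$ be the inverse of $-d^2/ds^2$ with Dirichlet conditions. It is trace class, and its kernel satisfies $G(s,s)=s(L-s)/L\le L$. Let $\mu_i$ be the eigenvalues of $G^{1/2}\mathcal RG^{1/2}$. Then $\operatorname{ind}v=\#\{i:\mu_i>1\}$, and
$$\sum\mu_i=\int_0^LG(s,s)\operatorname{tr}\mathcal R\,ds,\qquad\sum|\mu_i|\le m(v).$$

We use the Gelfand–Yaglom formula
$$j(v)=\det(1-G\mathcal R)=\prod(1-\mu_i).\tag{3.1}$$
Here is a proof. Put $Uf(s)=\int_0^s(s-\sigma)\mathcal R(\sigma)f(\sigma)\,d\sigma$ and $Ff(s)=\frac sL(Uf)(L)$. Then $1-G\mathcal R=1+U-F$. The Volterra operator $U$ is trace class and has no nonzero eigenvalue, so $\det(1+U)=1$. The Jacobi matrix $Y$ with $Y(0)=0$ and $Y'(0)=I$ satisfies $(1+U)Y=sI$. Hence
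$$\det(1-G\mathcal R)=\det\big(1-(1+U)^{-1}F\big)=\det\big(I-L^{-1}(UY)(L)\big)=\det(Y(L)/L)=j(v).$$

If $m(v)<1$, the index is zero and (3.1) gives $j\ge1-\sum|\mu_i|$. If $m(v)\ge1$, the first claim is trivial.

If the index is one, let $\mu_1>1$ be the top eigenvalue. All other factors in (3.1) are nonnegative, so
$$|j|\le\mu_1\exp\Big(\mu_1-\sum_i\mu_i\Big).$$
For $X\in H_0^1$ we have $|X(s)|^2\le G(s,s)\int|X'|^2$. Since $\lambda_{\max}(\mathcal R)\ge0$, it follows that
$$\mu_1=\sup_X\frac{\int\langle\mathcal RX,X\rangle}{\int|X'|^2}\le\int_0^LG(s,s)\lambda_{\max}(\mathcal R)\,ds\le\sum_i\mu_i+KL^2 .$$
Together with $\mu_1\le m(v)$, this proves the second claim. ∎

*Proof of Proposition 3.1.* Let $\delta=\varepsilon^{1/(n+1)}$. Invariance of the Liouville measure under the geodesic flow gives
$$\int_{B(p,\delta r)}\int_{|v|<3r}m(v)\,dv\,dx\le Cr^{n+2}\int_{B(p,4r)}|\mathrm{Rm}|.$$
By Bishop–Gromov, some $x\in B(p,\delta r)$ therefore satisfies
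$$\int_{|v|<3r}m\le C\delta^{-n}\varepsilon r^n=C\delta r^n.$$
Lemma 3.3 gives $V_0(x,r)\ge(\omega_n-C\delta)r^n$ and $V_1(x,3r)\le C\delta r^n$. Lemma 3.2 then gives $\theta(p,(1+\delta)r)\ge1-C\delta$. Monotonicity of $\theta$ finishes the proof. ∎

## 4. Convergence at positive times

**Lemma 4.1.** *Under $(H_\tau)$ we have $\operatorname{diam}g(t)\le C$ for all $t$, and*
$$\int_0^{T_n/2}\operatorname{avg}_M\phi\;dt\le C\tau.\tag{4.1}$$

*Proof.* Let $t'=T_n-\tau<T$, and let $v$ be the conjugate heat kernel based at some $(x_0,t')$. Thus $-\partial_tv=\Delta v-Rv$ and $\int v=1$. Perelman's functional $\mathcal F=\int(R+|\nabla\log v|^2)v$ is positive and satisfies $\mathcal F'\ge\frac2n\mathcal F^2$ [Pe, §1]. Hence
$$\mathcal F(t)\le\frac n{2(t'-t)}\le\rho(t)+C\tau\qquad(0\le t\le T_n/2).\tag{4.2}$$
Since $R\ge\rho$, we get $\int|\nabla\sqrt v|^2\le C\tau$ at time $0$.

*Diameter.* We use concentration of the heat kernel, as in [HN]. Let $p$ be an endpoint of a diameter of $g_0$. Let $f$ solve the heat equation along the flow, starting from $f_0=d_{g_0}(p,\cdot)$, and put $f_*=f(x_0,t')$. The bound $|\nabla f|\le1$ is preserved, and
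$$\frac d{dt}\int(f-f_*)^2v=-2\int|\nabla f|^2v\ge-2 .$$
So $\int(f_0-f_*)^2v\le2t'\le1$ at time $0$.

Suppose $\operatorname{diam}g_0\ge L$, and let $Z=\{|f_0-f_*|\ge L/8\}$. On every closed ball of radius $L$, the oscillation of $f_0$ is at least $L/2$. So for every ball $B$ of radius $2L$, the set $Z\cap B$ contains a ball of radius $L/8$. Thus $\operatorname{vol}(Z\cap B)\ge c\operatorname{vol}B$, and the Poincaré inequality gives
$$\int_Bv\le C\int_{B\cap Z}v+CL^2\int_B|\nabla\sqrt v|^2 .$$
Summing over a cover of bounded multiplicity yields $1\le CL^{-2}+CL^2\tau$. This is false for a large $L=L(n)$ and small $\tau$. So $\operatorname{diam}g_0\le C$. Distances do not increase along the flow.

*Volume.* Put $S(t)=\int v\log v+\log\operatorname{vol}g(t)$. Jensen's inequality gives $S\ge0$, and the logarithmic Sobolev inequality gives $S(0)\le C\tau$. By (4.2),
$$S'=\mathcal F-\operatorname{avg}R\le C\tau-\operatorname{avg}\phi .$$
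Integrating proves (4.1). ∎

**Proposition 4.2.** *Let $g_k(t)$ be flows on $S^n$ satisfying $(H_{\tau_k})$ with $\tau_k\to0$, and let $0<\sigma\le T_n/4$. After passing to a subsequence and pulling back by diffeomorphisms, $g_k(t)\to a(t)g_{S^n}$ smoothly on $[\sigma,T_n/2]$.*

*Proof.* Constants in this proof may depend on $\sigma$.

*Choice of a time.* Let $w(t)=1/\max R(\cdot,t)\le1/6$. Since $(\partial_t-\Delta)R\le2R^2$, the function $w+2t$ is nondecreasing. Its total increase on $[0,\sigma]$ is at most $1$. By Riesz's rising sun lemma, every $t\in[0,\sigma]$ outside a set of measure at most $\sigma/12$ satisfies
$$w(t)-w(s)\le\tfrac{12}\sigma(t-s)\qquad\text{for all }0\le s\le t.$$
By (4.1) we can choose such a time $t_k\in[\sigma/4,\sigma/2]$ at which also $\operatorname{avg}\phi\le C\tau_k$.

Let $Q=\max R(\cdot,t_k)$, attained at $p$. Then $R\le2Q$ on $[t_k-c/Q,t_k]$. Shi's estimate gives $|\nabla\mathrm{Rm}|\le CQ^{3/2}$ at time $t_k$.

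*A curvature bound.* At time $t_k$, for $v\in T_pM$ with $Q|v|^2\le c$, the Jacobi equation gives $\operatorname{ind}v=0$ and
$$j(v)=1-\tfrac16\mathrm{Ric}(v,v)+O(Q^{3/2}|v|^3).$$
Averaging in $v$ and using $R(p)=Q$, we find $c_1,c_2>0$ independent of $k$ such that
$$\theta(p,c_1Q^{-1/2})\le1-c_2.\tag{4.3}$$

On the other hand, $g_k(t_k)$ satisfies $(J_{4/\sigma})$. For $r\le1$, the diameter bound and Bishop–Gromov give
$$r^2\operatorname{avg}_{B(p,4r)}|\mathrm{Rm}|\le Cr^2(1+r^{-n}\tau_k).$$
Fix $r$ small, independently of $k$. For large $k$, Proposition 3.1 gives $\theta(p,s)>1-c_2$ for all $s\le r$. By (4.3), $Q\le c_1^2r^{-2}$.

*The limit.* The curvature is now uniformly bounded on $[t_k,t_k+c_3]$ for some $c_3\in(0,\sigma/4]$. All its derivatives are bounded on the second half of this interval. Balls of a fixed radius occupy a definite fraction of the volume, so (4.1) forces $\phi\to0$ uniformly there. By interpolation, $\nabla^2\phi\to0$ and $\partial_t\phi\to0$. Then (2.1) gives $E\to0$ uniformly.

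We finish as in [BM]. By [PT], the metrics $g_k(t_k+c_3)$ have injectivity radius bounded below. They subconverge smoothly to a weakly PIC1 Einstein metric on $S^n$ with scalar curvature $\rho(\lim t_k+c_3)$.

This metric has constant curvature. For $n=3$ this is immediate. For $n\ge4$ it is symmetric by [B2], and a symmetric space diffeomorphic to a sphere has constant curvature. Continuous dependence of Ricci flow on its initial data completes the proof. ∎

Taking $\sigma=T_n/4$ shows that $\operatorname{vol}g(T_n/2)\ge c$ for small $\tau$. Volume decreases along the flow and the diameter is bounded. Hence, for $0\le t\le T_n/2$ and $s\le1$,
$$\operatorname{vol}g(t)\le C,\qquad\operatorname{vol}B_{g(t)}(x,s)\ge cs^n.\tag{4.4}$$
Now apply [BCW] for small times, and Proposition 4.2 for the remaining times. This gives
$$|\mathrm{Rm}|\le C/t\qquad(0<t\le T_n/2).\tag{4.5}$$

## 5. Quantitative estimates along the flow

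By (4.4) and (4.5), the flow has bounded geometry at scale $\sqrt t$. Interior estimates for the linear equation for $E$ in (2.1) therefore give
$$\big(|E|^2+t|\nabla E|^2\big)(x,t)\le Ct^{-(n+2)/2}\int_{t/2}^t\int_{B_{g(t)}(x,\sqrt t)}|E|^2.\tag{5.1}$$
Using (4.1) and (4.4), fix $t_1\in[T_n/4,T_n/2]$ with $\int_M\phi(\cdot,t_1)\le C\tau$.

**Lemma 5.1.** *There is $C_0$ such that, whenever $C_0\tau^{2/(n-2)}\le t\le t_1$,*
$$\int_{t/2}^{t_1}\int_M|E|^2\le C\tau,\qquad I(t):=\int_t^{t_1}\max_M|E|\,ds\le C\sqrt\tau\;t^{-(n-2)/4}.$$

*Proof.* Let $u$ solve the conjugate heat equation on $[0,t_1]$ with $u(\cdot,t_1)=1$. By (2.1), $\frac d{dt}\int\phi u\ge2\int|E|^2u$. Since $\phi\ge0$,
$$\int_0^{t_1}\int_M|E|^2u\le C\tau .$$
The maximum principle gives $u(\cdot,s)\ge\exp(-\int_s^{t_1}\max R)$.

Suppose $I(t)\le1$. Use $R\le\rho+\sqrt n|E|$ on $[t,t_1]$, and (4.5) on $[t/2,t]$. This gives $u\ge c$ on $[t/2,t_1]$, and hence the first estimate. By (5.1), $|E|\le C\sqrt\tau s^{-(n+2)/4}$ at all times $s\in[t,t_1]$. Integrating gives the second estimate.

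For large $C_0$, the second estimate improves $I(t)\le1$ to $I(t)\le1/2$ throughout the stated range. Since $I(t_1)=0$, the lemma follows by continuity. ∎

**Lemma 5.2.** *There is a diffeomorphism $\Phi:M\to S^n\subset\mathbb R^{n+1}$ that conjugates $\Gamma$ into $O(n+1)$, such that $\bar g=\Phi^*g_{S^n}$ satisfies $|\tilde g(t_1)-\bar g|\le C\sqrt\tau$.*

*Proof.* We use the map by first eigenfunctions, as in [P]. Put $h=\tilde g(t_1)$. By Proposition 4.2, $h$ tends smoothly to the round sphere, modulo diffeomorphisms, as $\tau\to0$. By (5.1) and Lemma 5.1,
$$|\mathrm{Ric}_h-(n-1)h|+|\nabla\mathrm{Ric}_h|\le C\sqrt\tau .$$

The first $n+1$ nonzero eigenvalues of $h$ are $n+o(1)$, and the next is $2(n+1)+o(1)$. Choose corresponding eigenfunctions $f_0,\dots,f_n$ with $\operatorname{avg}(f_if_j)=\delta_{ij}/(n+1)$. They are bounded in $C^2$.

Let $f$ be one of them, with eigenvalue $\lambda$, and let $H=\nabla^2f+\frac\lambda nfh$. The commutation formula $\Delta_L\nabla^2f=\nabla^2\Delta f+\nabla\mathrm{Ric}*\nabla f$ gives
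$$\Delta_LH=-\lambda H+O(\sqrt\tau).$$
On traceless tensors on the round sphere, $\Delta_L=\Delta-2n$. Therefore
$$\langle\Delta H,H\rangle\ge(n-o(1))|H|^2-C\sqrt\tau|H|.$$
The maximum principle gives $|H|\le C\sqrt\tau$. The integrated Bochner formula reads
$$\int|H|^2=\lambda\Big(\frac{n-1}n\lambda-(n-1)+O(\sqrt\tau)\Big)\int f^2 .$$
So $\lambda=n+O(\sqrt\tau)$, and $|\nabla^2f+fh|\le C\sqrt\tau$.

It follows that $f_if_j+\langle\nabla f_i,\nabla f_j\rangle$ has gradient $O(\sqrt\tau)$ and average $\delta_{ij}+O(\sqrt\tau)$. Thus at each point the square matrix with rows $(f_i,\nabla f_i)$ is orthogonal up to $O(\sqrt\tau)$. Reading it by columns, we see that $F=(f_0,\dots,f_n)$ satisfies
$$|F|^2=1+O(\sqrt\tau),\qquad\langle F,dF\rangle=O(\sqrt\tau),\qquad\langle dF,dF\rangle=h+O(\sqrt\tau).$$
Hence $\Phi=F/|F|$ satisfies the required estimate. It is a local diffeomorphism, and so a diffeomorphism. Finally, $\Gamma$ preserves $h$, so it acts orthogonally on the span of the $f_i$. ∎

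From now on identify $M$ with $S^n$ by $\Phi$, and put
$$r=\tau^{1/(n+2)},\qquad\mu=\operatorname{vol}_{g_0},\qquad\bar\mu=\operatorname{vol}_{\bar g}.$$
The time $t=r^2$ lies in the range of Lemma 5.1, which gives $I(r^2)\le Cr^2$. Also $\sqrt\tau\le r^2$. So (2.2) and Lemma 5.2 yield
$$|\tilde g(r^2)-\bar g|\le Cr^2 .$$
We have $g_0\ge g(r^2)$. By (2.2) and (4.1), the volume form of $\tilde g$ is pointwise nonincreasing, with total loss at most $C\tau$ on $[0,t_1]$. Therefore, for all Borel sets $A$,
$$g_0\ge(1-Cr^2)\bar g,\qquad\mu(A)\le(1+Cr^2)\bar\mu(A)+Cr^{n+2}.\tag{5.2}$$

*Proof of Theorem B.* The lower bound on $g_0$ is in (5.2). The volume estimate follows from Lemma 5.2 and the bound $C\tau$ on the volume loss.

For distances, note that $t=\tau$ lies in the range of Lemma 5.1 when $n=3$. Let $e(t)=\int_{t/2}^t\int_M|E|^2$. By Fubini, $\int_\tau^{t_1}e(t)\,dt/t\le C\tau$.

Let $\gamma$ be a minimizing $g(t)$-geodesic. It meets any ball of radius $\sqrt t$ in length at most $2\sqrt t$. Integrating (5.1) along $\gamma$ therefore gives $\int_\gamma|E|^2\le Ct^{-2}e(t)$. Since $\gamma$ has bounded length, $|\partial_td_{\tilde g(t)}(x,y)|\le C\sqrt{e(t)}/t$ for almost every $t$. By Cauchy–Schwarz,
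$$|d_{\tilde g(\tau)}-d_{\tilde g(t_1)}|\le C\sqrt{\tau\log(1/\tau)}.$$
Since $0\le\mathrm{Ric}\le C/t$, Hamilton's distance estimate [H3, §17] gives $|d_{g_0}-d_{\tilde g(\tau)}|\le C\sqrt\tau$. Lemma 5.2 completes the estimate on $S^3$. Minimizing over $\Gamma$-translates gives it on the quotient. ∎

*Proof of Corollary D.* By [H1, H2], $\mathrm{Ric}>0$ for $t>0$ and the flow shrinks to a round point. So $W(g(t))$, respectively $\mathcal A(g(t))$, tends to $0$ as $t\to T$. By [MN, BBEN] and continuity at $t=0$,
$$W(g(t))\ge W(g_0)-16\pi t,\qquad\mathcal A(g(t))\ge\mathcal A(g_0)-8\pi t .$$
As in [BM], this gives $T>\frac14-\varepsilon$. Apply Theorems A and B. ∎

## 6. Proof of Theorem A

The metric $g_0$ satisfies $(J_K)$, with $K=0$ if $n\ge4$. In this section constants may depend on $K$. Distances $d$, balls and derivatives refer to $g_0$, while $|y-y'|$ is the distance in $\mathbb R^{n+1}$.

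Fix $x\in M$; all estimates will be uniform in $x$. For $y,y'$ outside the cut locus of $x$, write $u=\exp_x^{-1}y$ and $u'=\exp_x^{-1}y'$. Then $d\mu=J(u)\,du$, where $J=j$ before the tangent cut locus and $J=0$ elsewhere. The function $J$ takes values in $[0,1]$ and is nonincreasing along rays.

### Step 1. The volume deficit at scale $r$ is $O(r^2)$

Let $V(s)=\mu(B(x,s))$ with $s\in[3r,4r]$. By (4.4) and (5.2),
$$(1-Cr^2)V(s)\le\bar\mu(B(x,s))\le Cr^n .$$
Apply Bishop–Gromov, then the coarea formula with (5.2), and then the isoperimetric inequality on the round sphere. For almost every such $s$,
$$\frac{nV(s)}s\ge V'(s)\ge(1-Cr^2)\operatorname{Per}_{\bar g}B(x,s)\ge(1-Cr^2)\,n\omega_n^{1/n}V(s)^{(n-1)/n}.$$
Thus $V(s)\ge(1-Cr^2)\omega_ns^n$. Using the monotonicity of $J$, we obtain
$$\int_{|u|<3r}(1-J)\,du\le Cr^{n+2},\qquad\int_{S^{n-1}}\big(1-J(2r\omega)\big)\,d\omega\le Cr^2.\tag{6.1}$$

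### Step 2. An averaged hinge comparison

Let $B=B(x,r)$. We claim that
$$\iint_{B\times B}\big(d(y,y')-|u-u'|\big)_+\,d\mu\,d\mu\le Cr^{2n+3}.\tag{6.2}$$

Put $\ell=d(x,\cdot)$ and $b=\ell^2/2$. Off the cut locus, let $H=g_0-\nabla^2b$ and $\psi=\operatorname{tr}H\ge0$. The tensor $H$ annihilates $\nabla\ell$.

Apply the index lemma to the fields $(t/\ell)e_i(t)$, with $e_i$ parallel along the radial geodesic. By $(J_K)$, the trace of $H$ on every $(n-2)$-plane in $(\nabla\ell)^\perp$ is at least $-K\ell^2$. So each of the $n-1$ eigenvalues of $H$ on $(\nabla\ell)^\perp$ is at most $\psi+K\ell^2$. Their sum is nonnegative, so each is at least $-(n-2)(\psi+K\ell^2)$. Hence
$$\nabla^2b\le(1+e)g_0,\qquad e:=(n-2)(\psi+K\ell^2).$$
In polar coordinates $\psi=-\ell\,\partial_\ell j/j$. So (6.1) gives
$$\int_{B(x,2r)}e\,\ell^{-n}\,d\mu\le C\int_{S^{n-1}}\big(1-J(2r\omega)\big)\,d\omega+CKr^2\le Cr^2.\tag{6.3}$$

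For $0<s\le1$, let $y_s=\exp_x(su)$ and $D(s)=d(y_s,y_s')$. The function $D$ is Lipschitz, and $D(s)/s\to|u-u'|$ as $s\to0$. By monotonicity of $J$, the map $y\mapsto y_s$ pushes $\mu|_B$ forward to a measure bounded by $s^{-n}\mu|_{B(x,sr)}$.

Consequently, for almost every $(y,y',s)$, the points $y_s,y_s'$ are distinct and are not cut points of each other. Moreover, the segment $\gamma$ between them meets the cut locus of $x$ in a null set. This last fact follows from (2.3), applied to the indicator function of the cut locus.

The function $b\circ\gamma$ is semiconcave, so the singular part of its second derivative is nonpositive. Since $s\,\partial_sy_s=\nabla b(y_s)$, the first variation formula gives
$$sD'(s)=(b\circ\gamma)'\Big|_0^{D(s)}\le D(s)+\int_\gamma e .$$
That is, $(D/s)'\le s^{-2}\int_\gamma e$. Integrate in $s,y,y'$ and apply (2.3). The left side of (6.2) is at most
$$C\int_0^1s^{-2-2n}(sr)^{n+1}\int_{B(x,2sr)}e\,d\mu\,ds\le Cr^{2n+1}\int_{B(x,2r)}e\,\ell^{-n}\,d\mu .$$
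Now (6.3) proves (6.2).

### Step 3. The comparison is two-sided

Put $\Xi(y,y')=|y-y'|^2-|u-u'|^2$. By (5.2), $|y-y'|\le(1+Cr^2)d(y,y')$. So (6.2) gives
$$\iint_{B\times B}\Xi_+\,d\mu\,d\mu\le Cr^{2n+4}.$$

By (5.2) and (6.1), $B$ lies in the spherical cap of radius $2r$ about $x$, and $\bar\mu(B)\ge(1-Cr^2)\omega_nr^n$. Its orthogonal projection $A$ to the hyperplane $x^\perp$ therefore has measure at least $(1-Cr^2)\omega_nr^n$. Among subsets of $\mathbb R^n$ of given measure, balls minimize the second moment about the barycenter. Hence
$$\begin{aligned}\iint_{B\times B}|y-y'|^2\,d\mu\,d\mu&\ge(1-Cr^2)\iint_{A\times A}|z-z'|^2\,dz\,dz'\\&\ge(1-Cr^2)\iint_{|z|,|z'|<r}|z-z'|^2\,dz\,dz'\\&\ge(1-Cr^2)\iint_{B\times B}|u-u'|^2\,d\mu\,d\mu.\end{aligned}$$
The last step uses $J\le1$. So $\iint\Xi\ge-Cr^{2n+4}$, and therefore
$$\iint_{B\times B}|\Xi|\,d\mu\,d\mu\le Cr^{2n+4}.\tag{6.4}$$

### Step 4. The almost isometry

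We use a center of mass construction. Fix a smooth $\chi\ge0$ that equals $1$ on $[0,\frac14]$ and $0$ on $[\frac12,\infty)$. Define
$$Z(x)=\int\chi\Big(\frac{d(x,y)^2}{r^2}\Big)d\mu(y),\qquad p(x,y)=\frac{\chi(d(x,y)^2/r^2)}{Z(x)},\qquad X(x)=\int y\,p(x,y)\,d\mu(y)\in\mathbb R^{n+1}.$$
The functions $d(\cdot,y)^2$ are uniformly Lipschitz. For each $x$, they are smooth near $x$ for almost every $y$. By dominated convergence, $X$ is $C^1$. It is also $\Gamma$-equivariant.

Fix a unit vector $\xi\in T_xM$. Let $\beta(u)=\chi(|u|^2/r^2)$, and let $q(y)$ be the derivative of $p(\cdot,y)$ at $x$ in direction $\xi$. Since $\nabla_xd(x,y)^2=-2u$,
$$q=-\frac{\partial_\xi\beta(u)}Z-\frac{\beta(u)\,dZ(\xi)}{Z^2}.$$
By (6.1),
$$Z=(1+O(r^2))\int\beta\,du,\qquad dZ(\xi)=-\int\partial_\xi\beta\,J\,du=O(r^{n+1}).$$
Using (6.1) again and integrating by parts in $T_xM$, we obtain
$$|q|\le Cr^{-n-1}1_B,\qquad\int q\,d\mu=0,\qquad\int u\,q\,d\mu=\xi+O(r^2).$$
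Since $q$ has mean zero, (6.4) gives
$$\begin{aligned}|dX(\xi)|^2&=-\frac12\iint|y-y'|^2q(y)q(y')\,d\mu\,d\mu\\&=-\frac12\iint|u-u'|^2q(y)q(y')\,d\mu\,d\mu+O(r^2)\\&=\Big|\int u\,q\,d\mu\Big|^2+O(r^2)=1+O(r^2).\end{aligned}$$

On $B$ we have $\langle y,x\rangle=1+O(r^2)$. It follows that
$$|X(x)|=1+O(r^2),\qquad|X(x)-x|=O(r),\qquad\langle dX(\xi),x\rangle=\int(\langle y,x\rangle-1)\,q\,d\mu=O(r).$$
So $\Psi=X/|X|:M\to S^n$ satisfies
$$|d\Psi(\xi)|^2=\frac{|dX(\xi)|^2-\langle dX(\xi),\Psi\rangle^2}{|X|^2}=1+O(r^2).$$

Approximate $\Psi$ in $C^1$ by a smooth map, average it over $\Gamma$, and normalize. This gives a smooth equivariant local diffeomorphism $\Psi'$ with the same estimate. The metric $\hat g=\Psi'^*g_{S^n}$ is round and $\Gamma$-invariant, and
$$(1-Cr^2)\hat g\le g_0\le(1+Cr^2)\hat g .$$
Since $r^2=\tau^{2/(n+2)}$, Theorem A follows. ∎

## 7. Proof of Theorem C

Let $\mathrm{Rm}^\circ$ be the curvature tensor minus its scalar part. For $R>0$ and $\delta\le\delta(n)$, the pinching $|\mathrm{Rm}^\circ|\le\delta R$ is preserved by Ricci flow [H1, Hu]. It gives $(\partial_t-\Delta)R\le\frac2n(1+C\delta^2)R^2$. So the flow from a metric with this pinching exists for time at least
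$$\frac{n}{2(1+C\delta^2)\max R}.\tag{7.1}$$

In (a) and (b), $\bar g$ is the standard metric on $S^n$, and $x$ denotes normal coordinates on a unit ball. The function $\chi$, with $0\le\chi\le1$, is a fixed cutoff supported in that ball and equal to $1$ near $0$. We put $s=(r^2+|x|^2)^{1/2}$. The constant $\sigma>0$ is small and fixed, and $r\to0$.

### (a) The exponent is optimal

*Construction.* Choose $\psi\in C_c^\infty(\{|x|<1\})$ equal to $x_1x_2x_3$ for $|x|\le1/2$. Define a symmetric tensor $k$ by
$$k_{12}=k_{21}=\partial_3\psi,\qquad k_{13}=k_{31}=-\partial_2\psi,$$
with all other components zero. Its Euclidean linearized scalar curvature $\partial_i\partial_jk_{ij}-\Delta\operatorname{tr}k$ vanishes.

Set $g'=\bar g+\sigma r^2k_{ij}(x/r)\,dx^idx^j$. This metric equals $\bar g$ outside $\{|x|\le r\}$. Inside that set, its curvature differs from constant curvature one by $O(\sigma)$, and $R_{g'}=n(n-1)+O(r^2)$.

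To correct the scalar curvature, put
$$w=Ar^{n+2}\chi\,(s^{2-n}+s^{5/2-n}).$$
Then $|\nabla^iw|\le CAr^{n+2}s^{2-n-i}$ for $i\le2$. For the Euclidean Laplacian $\Delta_0$,
$$-\Delta_0s^{-\alpha}=\alpha(n-2-\alpha)s^{-\alpha-2}+\alpha(\alpha+2)r^2s^{-\alpha-4}.$$
So $\Theta=-\Delta_0(s^{2-n}+s^{5/2-n})$ is comparable to $r^2s^{-n-2}+s^{1/2-n}$. Its integral over the unit ball is bounded independently of $r$.

We have $g'_{ij}-\delta_{ij}=O(s^2)$ and $\partial g'=O(s)$. When $Ar^2\le1$, the conformal change formula therefore gives, on the unit ball,
$$R_{e^{2w}g'}=R_{g'}+2(n-1)Ar^{n+2}\big(e^{-2w}\Theta+O(s^{2-n})\big).$$
Fix $A$ large. The term $r^2s^{-n-2}$ then compensates the error in $R_{g'}$. The term $s^{1/2-n}$ absorbs $O(s^{2-n})$ up to a bounded remainder. Hence $R_{e^{2w}g'}\ge n(n-1)-Cr^{n+2}$.

For a suitable constant $C'$, the metric $g_r=(1-C'r^{n+2})e^{2w}g'$ has $R\ge n(n-1)$. Along its flow, let $P$ be $\mathrm{Rm}$ minus the curvature tensor of constant curvature $1/a(t)$. At time zero,
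$$\|\phi\|_{L^1}\le Cr^{n+2},\qquad\|P\|_{L^1}\le Cr^n,\qquad\|P\|_{L^\infty}\le C\sigma .$$
In particular, the curvature operator is positive.

*Extinction time.* On a fixed interval $[0,t_2]$, the curvature stays bounded and the metrics are uniformly equivalent to $\bar g$. There $(\partial_t-\Delta)|P|\le C|P|$ weakly. Integration, the maximum principle and Moser iteration give
$$\|P(t)\|_{L^1}\le Cr^n,\qquad\|P(t)\|_{L^\infty}\le C\min(1,r^nt^{-n/2}).$$
Since $n\ge3$, it follows that $\int_0^{t_2}\int|E|^2\le Cr^{n+2}$. By (2.1), $\|\phi(t)\|_{L^1}\le Cr^{n+2}$ on $[0,t_2]$.

On $[t_2/2,t_2]$ we have $|E|^2\le Cr^{2n}\le Cr^{n+2}$. Moser iteration applied to $\phi+r^{n+2}$ gives $\phi(\cdot,t_2)\le Cr^{n+2}$. Applying (7.1) at time $t_2$ with $\delta=Cr^n$ yields $T\ge T_n-Cr^{n+2}$.

*Distance from round metrics.* On $\{|x|\le r/2\}$, the metric $g'$ agrees with a metric independent of $r$. At the origin, its sectional curvature on $e_1\wedge e_2$ is $1+\sigma$.

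Let $\ell=r/100$ and consider the quadrilateral with vertices $\exp_0^{g'}(\pm\ell e_1)$ and $\exp_0^{g'}(\pm\ell e_2)$. Its diagonals have length $2\ell$. Its sides have squared length
$$2\ell^2-\tfrac{1+\sigma}3\ell^4+O(\ell^5).$$
Passing to $g_r$ changes distances by a factor $1+O(r^4)$.

Suppose $(1-\eta)\hat g\le g_r\le(1+\eta)\hat g$ with $\hat g$ round and $\eta\le1/2$. Realize $\hat g$ as the unit sphere in $\mathbb R^{n+1}$. Points at spherical distance $d$ have squared chordal distance $d^2-d^4/12+O(d^6)$. In Euclidean space, the sum of the squared diagonals of a quadrilateral is at most the sum of its squared sides. Therefore
$$8\ell^2-\tfrac83\ell^4\le8\ell^2-\tfrac43(2+\sigma)\ell^4+C(\eta\ell^2+\ell^5).$$
For small $r$ this forces $\eta\ge cr^2$. ∎

### (b) PIC is not enough

Let $w=\sigma\chi\,(r/s)^{1/2}$. The Euclidean Hessian of $s^{-1/2}$ has trace at most $-\frac34s^{-5/2}$ on every four-plane. So, for small $\sigma$ and every four-plane $\Pi$ over the unit ball, we have with respect to $\bar g$
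$$\operatorname{tr}_\Pi\nabla^2w+2|\nabla w|^2+2(e^{2w}-1)\le\sigma\sqrt r\,\big(-\tfrac12s^{-5/2}+Cs^{-1/2}\big)\le C\sqrt r .$$
Outside that ball $w=0$. The isotropic curvature of $e^{2w}\bar g$ on an orthonormal frame spanning $\Pi$ is therefore
$$e^{-2w}\big(4-2\operatorname{tr}_\Pi\nabla^2w+2|\nabla^\Pi w|^2-4|\nabla w|^2\big)\ge4-C\sqrt r .$$
Averaging over frames gives $R\ge n(n-1)-C\sqrt r$. So for a suitable $C'$, the metric $g_r=(1-C'\sqrt r)e^{2w}\bar g$ is PIC and has $R\ge n(n-1)$.

Based at the origin, $r^{-2}g_r$ converges smoothly to the complete nonflat metric $\exp\big(2\sigma(1+|x|^2)^{-1/4}\big)\,dx^2$. If $\eta(g_r)\to0$ along a sequence, this pointed limit would be Euclidean. Hence $\eta(g_r)\ge c$ for small $r$.

It remains to show $T\to T_n$. We have $|g_r-\bar g|\le C\sigma$, and $g_r\to\bar g$ in $L^2$. By Simon's theorem [Si], for small $\sigma$ the Ricci–DeTurck flow $g(t)$ from $g_r$ with background $\bar g$ exists on a fixed interval $[0,t_2]$. It stays $C\sigma$-close to $\bar g$ and satisfies $|\bar\nabla^ig|\le C_it^{-i/2}$. We may take $t_2\le\sigma$.

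The difference $h=g(t)-a(t)\bar g$ satisfies
$$\partial_th=g^{ij}\bar\nabla_i\bar\nabla_jh+O(|h|)+O(|\bar\nabla h|^2).$$
Since $|h|\le C\sigma$ is small, integration by parts gives $\frac d{dt}\int|h|^2\le C\int|h|^2$. Thus $h(t_2)\to0$ in $L^2$, and hence smoothly by interpolation. Continuous dependence on initial data gives $T\to T_n$. ∎

### (c) Berger metrics

On $\mathbb{RP}^3$, shrink the Hopf fibers by the factor $1-r$. The scalar curvature becomes $8-2(1-r)^2$. Rescale to obtain $g_r$ with $R=6$. Then $|\mathrm{Rm}^\circ|\le Cr$, so (7.1) gives $T\ge T_3-Cr^2$.

A fiber is a noncontractible loop of length $\pi(1-\frac23r+O(r^2))$. Let $\bar g$ be round, and suppose $\beta=\sup|d_{g_r}-d_{\bar g}|<1$. Divide the fiber into ten equal arcs. Each lies in a $\bar g$-ball of radius less than $\pi/2$ about its initial point. So the fiber is homotopic to a broken $\bar g$-geodesic whose length exceeds the $g_r$-length of the fiber by at most $10\beta$. Noncontractible loops have $\bar g$-length at least $\pi$. Hence $\beta\ge cr$. ∎
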